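# A direct construction of the second eigenvalue of the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasco and Parini proved that the fractional $p$-Laplacian on a bounded open set has a second Dirichlet eigenvalue, that this eigenvalue is a mountain pass level, and that it satisfies a strict and sharp Hong–Krahn–Szego inequality. We give a short proof of these results in full generality. The eigenfunction is found by minimizing over two-dimensional subspaces and then translating a line segment. The proof uses no Palais–Smale condition, no general critical point theorem and no regularity theory.

## 1. Statements and previous work

Let $N\ge1$ and $0<s<1<p<\infty$, and let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set, possibly disconnected. Write $\|\cdot\|$ for the $L^p$ norm, $v^\pm=\max\{\pm v,0\}$, and

$$Dv(x,y)=v(x)-v(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}}\quad\text{on }\mathbb R^N\times\mathbb R^N,$$

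$$\Phi(v)=\int|Dv|^p\,d\mu,\qquad E(v,\varphi)=\int|Dv|^{p-2}Dv\,D\varphi\,d\mu,\qquad R(v)=\frac{\Phi(v)}{\|v\|^p}.$$

Let $X=\widetilde W^{s,p}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\Phi^{1/p}$. Its elements are functions vanishing outside $\Omega$. Give $S=\{v\in X:\|v\|=1\}$ the topology of $X$. A function $v\in X\setminus\{0\}$ is an *eigenfunction* with *eigenvalue* $\lambda$ if

$$E(v,\varphi)=\lambda\int|v|^{p-2}v\,\varphi\,dx\qquad\text{for all }\varphi\in X.$$

The smallest eigenvalue is $\lambda_1=\lambda_1(\Omega)=\min_S\Phi$. Let $u_1\in S$ be a nonnegative minimizer; it is unique by Lemma 3 below.

A *split plane* is a subspace $V=\operatorname{span}(f,g)$, where $f,g\in S$ are nonnegative and $fg=0$. Equivalently, $V=\operatorname{span}(v^+,v^-)$ for a sign-changing $v\in X$. Define

$$\Lambda=\inf_{V\text{ split plane}}\ \max_{V\cap S}\Phi. \tag{1}$$

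**Theorem 1.**

(a) $\Lambda$ is an eigenvalue, and $\Lambda>\lambda_1$.

(b) If $\lambda>\lambda_1$ is an eigenvalue, then its eigenfunctions change sign and $\lambda\ge\Lambda$.

(c) $\Lambda=\min_\gamma\max_{\operatorname{Im}\gamma}\Phi$, where $\gamma$ ranges over the continuous paths in $S$ from $u_1$ to $-u_1$. The same formula holds with $\gamma$ ranging over the odd continuous maps $\mathbb S^1\to S$.

Thus $\Lambda$ is the second eigenvalue, and we write $\lambda_2(\Omega)=\Lambda$.

**Theorem 2.** If $B$ is a ball with $|B|=|\Omega|/2$, then

$$\lambda_2(\Omega)>\lambda_1(B).$$

If $B,B'$ are congruent balls at distance $d>0$, then

$$\lambda_2(B\cup B')\le\lambda_1(B)+2^p|B|\,d^{-N-sp}.$$

Hence $\lambda_2(B\cup B')\to\lambda_1(B)$ as $d\to\infty$, and $\lambda_2$ has no minimizer among bounded open sets of given volume.

### Previous proofs

These results are due to Brasco and Parini [BP, Theorems 4.1, 5.3, 6.2 and Proposition 4.2]. Their proof is the simplest complete one I know of. It defines $\lambda_2$ by the minimax over odd loops and has four parts.

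1. To obtain an eigenfunction, it verifies the Palais–Smale condition and invokes a minimax theorem on $C^1$ manifolds.
2. A separate compactness argument gives $\lambda_2>\lambda_1$. This argument and (b) use properties of the first eigenvalue that rest on a strong minimum principle, proved in [BF2] from a logarithmic estimate.
3. Pointwise inequalities, proved by case analysis, give (b) and the energy bounds for (c) and Theorem 2.
4. For Theorem 2 it shows that eigenfunctions are continuous, using $L^\infty$ bounds and the regularity theory of Kuusi, Mingione and Sire.

Extensions to weights and to other operators include [HS, AGKR]. The closest later result is due to Bobkov and Kolonitskii [BK, Lemma 3.3]. They show that

$$\lambda_2=\inf_{v^\pm\ne0}\max\left\{\frac{E(v,v^+)}{\|v^+\|^p},\frac{E(-v,v^-)}{\|v^-\|^p}\right\}$$

and that minimizers are eigenfunctions. Their proof takes the existence of a second eigenfunction from [BP].

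### What is new

The contribution is the proof. We start from (1), which is attained by the direct method. One application of the convexity of $|t|^p$ separates $\{R<\Lambda\}$ by two explicit disjoint open sets. This separation gives the eigenvalue equation, the bound in (b) and the lower bounds in (c). Strict convexity gives both $\lambda_2>\lambda_1$ and the strict inequality in Theorem 2. Continuity is not needed, because we rearrange functions rather than nodal domains.

Beyond elementary real and functional analysis, we quote only the compact embedding $X\subset L^p$ and, for Theorem 2, the Riesz rearrangement inequality. The facts needed about $\lambda_1$ are proved here. The auxiliary regularity estimates of [BP, Section 3] are neither used nor reproved.

Several ingredients are borrowed. The non-strict form of inequality (5) below is in the proof of [BP, Proposition 4.2], with a longer argument. Inequality (2) is the known "hidden convexity" [FP, BF2]. Its use in Lemma 3 adapts [BF1], and its use for paths follows [BP]. Formula (1) is a nonlocal analogue of the optimal partition description of $\lambda_2$ (see [CTV]). Step 4 is in the spirit of the perturbation arguments used on Nehari sets, as in [LWW].

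## 2. Preliminaries

We use three standard facts.

**(F1)** $X$ is reflexive and embeds compactly in $L^p(\Omega)$ [BLP, Section 2]. In particular, if a bounded sequence in $X$ converges in $L^p$, then its limit lies in $X$ and the convergence is also weak in $X$.

**(F2)** $\Phi$ and $\|\cdot\|^p$ are convex and $C^1$ on $X$, with $\Phi'(v)\varphi=pE(v,\varphi)$. Indeed, each is the $p$-th power of an $L^p$ norm composed with a bounded linear map.

**(F3)** If $G:\mathbb R^2\to\mathbb R$ is Lipschitz, $G(0)=0$ and $f,g\in X$, then $G(f,g)\in X$. For $f,g\in C_c^\infty(\Omega)$ this follows by mollification. The general case follows from (F1) and $|DG(f,g)|\le C(|Df|+|Dg|)$.

Also, $\Phi(|v|)\le\Phi(v)$, with strict inequality if $v$ changes sign. So $\lambda_1>0$ is attained, by (F1), and every minimizer has one sign. Minimizers are eigenfunctions, since they minimize $\Phi-\lambda_1\|\cdot\|^p$ on $X$. Testing the equation with $v$ shows that an eigenfunction $v$ has eigenvalue $R(v)\ge\lambda_1$.

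For nonnegative $f,g\in X$, apply the triangle inequality for the $\ell^p$ norm on $\mathbb R^2$ to $(f(x),g(x))$ and $(f(y),g(y))$. This gives

$$\big|D\big[(f^p+g^p)^{1/p}\big]\big|^p\le|Df|^p+|Dg|^p. \tag{2}$$

Equality at $(x,y)$ forces the two vectors to be proportional, that is, $f(x)g(y)=f(y)g(x)$.

**Lemma 3.** The only nonnegative eigenfunction in $S$ is $u_1$.

*Proof.* Let $v\in S$ be a nonnegative eigenfunction, with eigenvalue $\lambda$. For $t>0$ put

$$w_t=(v^p+tu_1^p)^{1/p},\qquad \delta_t=|Dv|^p+t|Du_1|^p-|Dw_t|^p.$$

Then $w_t\ge v$, and $\delta_t\ge0$ by (2). Convexity of $\Phi$ and the equation give

$$\Phi(w_t)-\Phi(v)\ge pE(v,w_t-v)=p\lambda\int v^{p-1}(w_t-v)\,dx.$$

Equivalently,

$$\int\frac{\delta_t}{t}\,d\mu+\lambda\int p\,v^{p-1}\,\frac{w_t-v}{t}\,dx\le\lambda_1. \tag{3}$$

Both integrands are nonnegative, so Fatou's lemma applies to each as $t\downarrow0$.

If $v(x)>0$ and $v(y)=0<u_1(y)$, then $Dw_t=v(x)-t^{1/p}u_1(y)+O(t)$. Hence

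$$\delta_t/t\sim p\,v(x)^{p-1}u_1(y)\,t^{1/p-1}\to\infty .$$

By (3), the set $\{v>0\}\times\{v=0<u_1\}$ is null. So $u_1=0$ a.e. on $\{v=0\}$. On $\{v>0\}$ the second integrand tends to $u_1^p$. Thus (3) gives $\lambda=\lambda\int_{\{v>0\}}u_1^p\le\lambda_1$, and therefore $\lambda=\lambda_1$.

Since $\|w_1\|^p=2$, we now have $\int\delta_1\,d\mu=2\lambda_1-\Phi(w_1)\le0$. The equality case of (2) gives $v(x)u_1(y)=v(y)u_1(x)$ a.e. Taking $L^p$ norms in $y$ yields $v=u_1$. ∎

## 3. Proof of Theorem 1

For $v\in X$ put

$$F(v)=\Phi(v)-\Lambda\|v\|^p,\qquad h(v)=\tfrac1pF'(v)v^+=E(v,v^+)-\Lambda\|v^+\|^p.$$

Directly from the definitions,

$$F(v)=h(v)+h(-v),\qquad h(v)=F(v)\ \text{ if }v\ge0,\qquad h(v)=0\ \text{ if }v\le0. \tag{4}$$

The function $h$ is continuous. Indeed, if $v_n\to v$ in $X$, then $F'(v_n)\to F'(v)$ in $X^*$ by (F2), and $v_n^+\rightharpoonup v^+$ by (F1).

### Step 1. A convexity inequality

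*If $v\in X$ changes sign and $a,b\in\mathbb R$, then*

$$F(av^+-bv^-)\le|a|^p\,h(v)+|b|^p\,h(-v),\quad\text{strictly if }a\ne b. \tag{5}$$

The map $t\mapsto t^+$ is nondecreasing and $1$-Lipschitz. So $Dv^+=\theta\,Dv$ and $-Dv^-=(1-\theta)Dv$ for a measurable $\theta=\theta(x,y)\in[0,1]$. By convexity,

$$\begin{aligned}
\Phi(av^+-bv^-)&=\int|\theta a+(1-\theta)b|^p\,|Dv|^p\,d\mu\\
&\le\int\big(\theta|a|^p+(1-\theta)|b|^p\big)|Dv|^p\,d\mu\\
&=|a|^pE(v,v^+)+|b|^pE(-v,v^-).
\end{aligned}$$

The inequality is strict if $a\neq b$, because $0<\theta<1$ and $Dv\neq0$ on $\{v>0\}\times\{v<0\}$. Subtracting $\Lambda(|a|^p\|v^+\|^p+|b|^p\|v^-\|^p)$ gives (5).

### Step 2. Separation

Let $U=\{v\in X:h(v)<0\}$.

*The open sets $U$ and $-U$ are disjoint and cover $\{F<0\}$.*

They cover $\{F<0\}$ by (4). Suppose that $h(v)<0$ and $h(-v)<0$. Then $v$ changes sign, by (4). By (5), $F<0$ at every nonzero point of the split plane $\operatorname{span}(v^+,v^-)$. This contradicts (1).

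Consequently:

**(∗)** *If a connected subset of $X$ meets both $U$ and $-U$, or contains a pair $\pm v$, then $F\ge0$ at one of its points.*

### Step 3. An optimal plane

Take a minimizing sequence $\operatorname{span}(f_n,g_n)$ in (1), with $f_n,g_n\in S$ nonnegative and $f_ng_n=0$. These functions are bounded in $X$. Along a subsequence they converge weakly in $X$, strongly in $L^p$ and a.e. to nonnegative $f,g\in S$ with $fg=0$. For all $a,b\in\mathbb R$,

$$\Phi(af-bg)\le\liminf_n\Phi(af_n-bg_n)\le\Lambda(|a|^p+|b|^p).$$

So $F\le0$ on the split plane $V=\operatorname{span}(f,g)$. By (1), $F(u)=0$ for some $u=\alpha f-\beta g\ne0$. We may take $\alpha,\beta\ge0$, because $F$ is even and $F(|\alpha|f+|\beta|g)\le F(|\alpha|f-|\beta|g)$.

Since $u$ maximizes $F$ on $V$, the derivative $F'(u)$ vanishes on $V$. On the other hand,

$$Df\,Dg=-f(x)g(y)-f(y)g(x)$$

is nonpositive and not a.e. zero. Hence $F'(f)g=pE(f,g)<0$, and likewise $F'(g)f<0$. So $u$ is a multiple of neither $f$ nor $g$, and $\alpha,\beta>0$.

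Thus $u$ changes sign and $u^\pm\in V$, which gives $h(u)=h(-u)=0$. By (5),

$$F(au^+-bu^-)<0\qquad\text{whenever }a\ne b. \tag{6}$$

In particular,

$$\lambda_1\le R(u^\pm)<\Lambda. \tag{7}$$

### Step 4. The function $u$ is an eigenfunction

Consider the segment

$$z_t=(1+t)u^+-(1-t)u^-,\qquad -1\le t\le1.$$

We have $z_0=u$ and $F(z_0)=0$, while $F(z_t)<0$ for $t\ne0$ by (6). By (4), $z_1=2u^+\in U$ and $z_{-1}=-2u^-\in-U$.

Fix $\varphi\in X$. Since $U$ is open, the translated segment $z_t+\varepsilon\varphi$ still meets both $U$ and $-U$ for small $\varepsilon>0$. By (∗) there is $t_\varepsilon\in[-1,1]$ with

$$F(z_{t_\varepsilon}+\varepsilon\varphi)\ge0\ge F(z_{t_\varepsilon}).$$

Every limit point $t$ of $t_\varepsilon$ as $\varepsilon\downarrow0$ satisfies $F(z_t)\ge0$. Hence $t_\varepsilon\to0$. By the mean value theorem,

$$F'(z_{t_\varepsilon}+\varepsilon'\varphi)\varphi\ge0\qquad\text{for some }\varepsilon'\in(0,\varepsilon).$$

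Letting $\varepsilon\downarrow0$ gives $F'(u)\varphi\ge0$. The same holds for $-\varphi$, so $F'(u)=0$. This is the eigenvalue equation with $\lambda=\Lambda$. Together with (7), it proves (a).

### Step 5. Proof of (b)

Let $v$ be an eigenfunction with eigenvalue $\lambda>\lambda_1$. It changes sign by Lemma 3. Testing its equation with $v^\pm$ gives

$$h(\pm v)=(\lambda-\Lambda)\|v^\pm\|^p.$$

By Step 2 these two numbers are not both negative. So $\lambda\ge\Lambda$.

### Step 6. Proof of (c)

For either kind of $\gamma$, the image is connected and contains a pair $\pm v$. So $\max_{\operatorname{Im}\gamma}\Phi\ge\Lambda$ by (∗). The odd loop $(a,b)\mapsto(af+bg)/\|af+bg\|$ attains this bound, by Step 3.

To build an optimal path, set

$$\sigma^\pm_t=\big((1-t)u_1^p+t(u^\pm)^p\big)^{1/p},\qquad0\le t\le1.$$

By (2), $|D\sigma_t^\pm|^p\le(1-t)|Du_1|^p+t|Du^\pm|^p$. Dominated convergence shows that $t\mapsto\sigma_t^\pm$ is continuous in $X$, and (7) gives

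$$F(\sigma_t^\pm)\le(1-t)F(u_1)+tF(u^\pm)<0.$$

Follow $\sigma^+$ from $u_1$ to $u^+$, then the straight segment in $V$ from $u^+$ to $-u^-$, then $-\sigma^-$ backwards from $-u^-$ to $-u_1$. This path avoids $0$, and $F\le0$ along it. Dividing by the $L^p$ norm gives a path in $S$ from $u_1$ to $-u_1$ on which $\Phi\le\Lambda$. ∎

## 4. Proof of Theorem 2

We use the classical inequality

$$\Phi(f^*)\le\Phi(f)\qquad(0\le f\in L^p(\mathbb R^N)), \tag{8}$$

where $f^*$ is the symmetric decreasing rearrangement [AL]. For completeness we recall its proof. For $a,b\ge0$,

$$|a-b|^p=a^p+b^p-p(p-1)\int_0^a\!\!\int_0^b|\sigma-\tau|^{p-2}\,d\tau\,d\sigma.$$

Let $k(z)=\min\{m,|z|^{-N-sp}\}$, which is integrable, and put $I(A,A')=\int_A\int_{A'}k(x-y)\,dy\,dx$. By Tonelli's theorem, $\iint|Df|^p\,k(x-y)\,dx\,dy$ equals

$$2\|k\|_{L^1}\|f\|^p-p(p-1)\int_0^\infty\!\!\int_0^\infty|\sigma-\tau|^{p-2}\,I(\{f>\sigma\},\{f>\tau\})\,d\tau\,d\sigma.$$

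Since $k$ is symmetric decreasing, the Riesz rearrangement inequality [LL, Theorem 3.7] says that $I(A,A')$ does not decrease when $A$ and $A'$ are replaced by centred balls of the same finite measures. So the displayed quantity does not increase when $f$ is replaced by $f^*$. Letting $m\to\infty$ gives (8).

**The lower bound.** Centre $B$ at the origin, and let $u$ be the function from Step 3. One of $u^+,u^-$, call it $f$, satisfies $|\{f>0\}|\le|\Omega|/2$. Then $f^*$ vanishes a.e. outside $B$.

Fix $r>1$. Sufficiently fine mollifications of $f^*$ lie in $C_c^\infty(rB)$ and converge to $f^*$ in $L^p$. By Jensen's inequality their energy is at most $\Phi(f^*)$. Hence, using scaling,

$$R(f^*)\ge\lambda_1(rB)=r^{-sp}\lambda_1(B).$$

Let $r\downarrow1$. By (8) and (7),

$$\lambda_1(B)\le R(f^*)\le R(f)<\lambda_2(\Omega).$$

**Sharpness.** Let $f$ and $g$ be the nonnegative normalized first eigenfunctions of $B$ and $B'$. They span a split plane for $B\cup B'$. Take $w=af+bg$ with $\|w\|^p=|a|^p+|b|^p=1$, and let $Z=(B\times B')\cup(B'\times B)$.

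At each point outside $Z$, at most one of $Df,Dg$ is nonzero. Therefore

$$\int_{Z^c}|Dw|^p\,d\mu\le|a|^p\Phi(f)+|b|^p\Phi(g)=\lambda_1(B).$$

On $Z$ we have $|x-y|\ge d$, so

$$\int_Z|Dw|^p\,d\mu\le\frac{2}{d^{N+sp}}\int_B\int_{B'}2^{p-1}\big(|w(x)|^p+|w(y)|^p\big)\,dy\,dx=\frac{2^p|B|}{d^{N+sp}}.$$

Adding the two estimates and using (1) gives the upper bound. The remaining assertions follow by combining the two bounds. ∎

## References

[AGKR] Y. Aikyn, S. Ghosh, V. Kumar, M. Ruzhansky, *Spectral analysis, maximum principles and shape optimization for nonlinear superposition operators of mixed fractional order*, arXiv:2511.02978.

[AL] F. J. Almgren, E. H. Lieb, *Symmetric decreasing rearrangement is sometimes continuous*, J. Amer. Math. Soc. 2 (1989), 683–773.

[BF1] L. Brasco, G. Franzina, *A note on positive eigenfunctions and hidden convexity*, Arch. Math. 99 (2012), 367–374.

[BF2] L. Brasco, G. Franzina, *Convexity properties of Dirichlet integrals and Picone-type inequalities*, Kodai Math. J. 37 (2014), 769–799.

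[BK] V. Bobkov, S. Kolonitskii, *Payne nodal set conjecture for the fractional $p$-Laplacian in Steiner symmetric domains*, arXiv:2405.06936.

[BLP] L. Brasco, E. Lindgren, E. Parini, *The fractional Cheeger problem*, Interfaces Free Bound. 16 (2014), 419–458.

[BP] L. Brasco, E. Parini, *The second eigenvalue of the fractional $p$-Laplacian*, Adv. Calc. Var. 9 (2016), 323–355; arXiv:1409.6284.

[CTV] M. Conti, S. Terracini, G. Verzini, *On a class of optimal partition problems related to the Fučík spectrum and to the monotonicity formulae*, Calc. Var. Partial Differential Equations 22 (2005), 45–72.

[FP] G. Franzina, G. Palatucci, *Fractional $p$-eigenvalues*, Riv. Mat. Univ. Parma 5 (2014); arXiv:1307.1789.

[HS] K. Ho, I. Sim, *Properties of eigenvalues and some regularities on fractional $p$-Laplacian with singular weights*, arXiv:1809.07020.

[LL] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

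[LWW] J.-Q. Liu, Y.-Q. Wang, Z.-Q. Wang, *Solutions for quasilinear Schrödinger equations via the Nehari method*, Comm. Partial Differential Equations 29 (2004), 879–901.
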